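\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools,dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\one{\mathds{1}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PTC}{\operatorname{PTC}}
\newcommand{\p}{{\operatorname{p}}}
\newcommand{\cs}{{\operatorname{c}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
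\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The periodic tiling conjecture with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $f*a=g$ for integer-valued functions on a finitely generated Abelian group $G$, with $f$ finitely supported and $g$ periodic. We show that if there is a bounded solution, or just one of sublinear growth, then there is a periodic solution, and that the existence of such a solution is decidable. Both results hold in every rank and for systems of equations, and they answer two questions of Greenfeld and Tao. We also show that the theorem of those authors on indicator function solutions in $\Z^2$ is sharp: periodicity and decidability both fail for $\{0,1,2\}$-valued solutions in $\Z^2$, and for indicator function solutions in $\Z^2\times\Z/2\Z$. This determines all the groups $G$ and all the intervals of permitted values for which solvability implies periodic solvability.
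\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finitely generated Abelian group, so that $G\cong\Z^d\times H$ with $H$ finite; we call $d$ the rank of $G$. A function on $G$ is \emph{periodic} if it is invariant under translation by a subgroup of finite index. Following \cite{GTvar}, we write $\ell^\infty(G,\Z)$ for the bounded integer-valued functions on $G$, and $\ell^\infty(G,\Z)_\cs$, $\ell^\infty(G,\Z)_\p$ for the finitely supported and the periodic ones. Our subject is the equation
\begin{equation}\label{main-eq}
f*a=g,\qquad\text{where } f*a(x)\coloneqq\sum_{y\in G}f(y)a(x-y),
\end{equation}
in which $f\in\ell^\infty(G,\Z)_\cs$ and $g\in\ell^\infty(G,\Z)_\p$ are given and $a$ is unknown. When $f=\one_F$, one can think of $a(x)$ as the multiplicity with which the translate $x+F$ is used, and of $g(x)$ as the number of times the point $x$ has to be covered. The nature of the problem depends on which multiplicities are permitted.

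\begin{definition}[Periodic tiling property]
Let $I\subset\Z$ be a finite or infinite interval with at least two elements. An \emph{$I$-solution} of \eqref{main-eq} is a bounded solution $a\colon G\to I$. We say that $\PTC(G,I)$ holds if every equation \eqref{main-eq} on $G$ that has an $I$-solution has a periodic $I$-solution.
\end{definition}

The classical \emph{periodic tiling conjecture} (PTC) is the special case $f=\one_F$, $g=1$ of $\PTC(G,\{0,1\})$. The earlier results closest to this paper are as follows.

\begin{itemize}
\item The classical PTC holds in $\Z$ \cite{N} and in $\Z^2$ \cite{BH,GT21}.
\item It fails in $\Z^2\times H$ for a certain large finite group $H$, and in $\Z^d$ for large $d$ \cite{GT22}. Tiling by one tile is undecidable when the group is part of the input \cite{GT25}.
\item Recent preprints give a counterexample in $\Z^3$ \cite{OAI} and undecidability in $\Z^3$ \cite{DL}. Both pass through $\Z^2\times\Z/m\Z$ for a specially constructed large $m$.
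\item Austin proved, for every $G$, that if $f*a=0$ has a non-zero $\Z$-solution then it has a non-zero periodic one \cite[Theorem 1.3]{GTvar}. Greenfeld and Tao showed that this condition is decidable \cite[Corollary 1.5]{GTvar}.
\item Greenfeld and Tao proved $\PTC(G,\Z)$ when $G$ has rank at most one and when $G=\Z^2$ \cite[Proposition 1.7, Theorem 1.8]{GTvar}.
\item They also proved $\PTC(\Z^2,\{0,1\})$, and deduced that the existence of a $\{0,1\}$-solution in $\Z^2$ is decidable \cite[Theorem 1.9, Corollary 1.10]{GTvar}. Tan and Zhang \cite{TZ} have extended the method to simultaneous tilings of $\Z^d$ by $d-1$ independent tiles.
\end{itemize}

Two problems were left open in \cite[Questions 1.11, 1.12]{GTvar}: whether the existence of a $\Z$-solution in $\Z^2$ is decidable, and whether $\PTC(\Z^d,\Z)$ holds for all $d$. We answer both affirmatively, in a stronger form. By a \emph{system} we mean an equation $f*a=g$ in which $f$ is an $m\times n$ matrix over $\ell^\infty(G,\Z)_\cs$, the function $g\colon G\to\Z^m$ is periodic, and the unknown is $a\colon G\to\Z^n$. We call $a$ \emph{sublinear} if $|a(x)|=o(|x|)$ as $|x|\to\infty$, where $|x|$ is any word length on $G$.

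\begin{theorem}[Periodicity of integer tilings in every rank]\label{main-1}
Let $a$ be a sublinear solution of a system $f*a=g$ on $G$. Then for every finite $K\subset G$, the system has a periodic solution $a_\p\colon G\to\Z^n$ that agrees with $a$ on $K$. In particular, $\PTC(G,\Z)$ holds for every $G$.
\end{theorem}

Choosing $K$ to contain a point where $a\neq0$ recovers Austin's result. The growth hypothesis is optimal:

\begin{example}
For $N\geq1$, the equation $a(x+N)-a(x)=1$ on $\Z$ has no periodic solution. It is solved by $a(x)=\lfloor x/N\rfloor$, which obeys $|a(x)|\leq|x|/N+1$.
\end{example}

\begin{theorem}[Integer tilings are decidable]\label{main-2}
There is an algorithm which, given $G$ (as a product of cyclic groups) and a system $f*a=g$ on $G$, decides whether the system has a bounded integer solution, and outputs a periodic one if it does.
\end{theorem}

It is natural to hope for a similar extension of $\PTC(\Z^2,\{0,1\})$, at least to other ranges of multiplicities in the plane. Our third result shows that one more value already destroys it.

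\begin{theorem}[Aperiodicity with three values in $\Z^2$]\label{main-3}
From any finite non-empty set $\cT$ of Wang tiles one can compute $f\in\ell^\infty(\Z^2,\Z)_\cs$ and $g\in\ell^\infty(\Z^2,\Z)_\p$ with the following properties.
\begin{itemize}
\item[(i)] The equation $f*a=g$ has a solution $a\colon\Z^2\to\Z_{\geq0}$ if and only if $\cT$ tiles the plane.
\item[(ii)] Every such solution takes values in $\{0,1,2\}$, and is not invariant under any non-zero translation.
\end{itemize}
\end{theorem}

Combined with \cite{GTvar} and with Berger's theorem \cite{Berger} that Wang tiling is undecidable, these results settle every pair $(G,I)$.

\begin{corollary}[Classification]\label{classification}
Let $G$ be a finitely generated Abelian group, and let $I\subset\Z$ be an interval with at least two elements. The following are equivalent:
\begin{itemize}
\item[(i)] $\PTC(G,I)$ holds.
\item[(ii)] It is decidable, given $f$ and $g$, whether \eqref{main-eq} has an $I$-solution.
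\item[(iii)] $I=\Z$; or $G$ has rank at most one; or $G\cong\Z^2$ and $|I|=2$.
\end{itemize}
\end{corollary}

For instance, (i) and (ii) fail for indicator functions on $\Z^2\times H$ for every non-trivial finite $H$. (For indicator functions in rank three or more, their failure already follows from \cite{OAI,DL}.)

In our construction $f$ is not an indicator function and $g$ is not constant. We therefore do not obtain a new counterexample to the classical PTC, and we leave the following problem open.

\begin{question}
Are there a finite set $F\subset\Z^2$ and an integer $k$ such that $\one_F*a=k$ has a $\{0,1,2\}$-solution, but no periodic one?
\end{question}

\subsection{Methods of proof}

For Theorem \ref{main-1} we study the module generated by the translates of a solution. In Section \ref{structure-sec} we embed it in a finite direct sum of permutation modules $\Z[\Z^d/\Lambda]$. The starting point is the Frobenius congruence behind the dilation lemmas of \cite{Tij,KS,BH,GT21,GTvar}. For unbounded solutions this congruence gives information only on a finite ball, and we compensate by using clusters of nearby primes. In Section \ref{integer-sec} we approximate modulo $1$ by a periodic character, using the density of periodic points in algebraic dynamical systems \cite{KiS}, and then lift back to $\R$. The plan of first achieving periodicity modulo $1$ and then lifting comes from \cite[Section 6]{GTvar}.

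In Section \ref{decidability-sec} we turn the hypotheses of the embedding theorem into inference rules, which produce a finite certificate whenever there is no periodic solution. As in \cite[Section 5]{GTvar}, effectivity comes from Mann's theorem on vanishing sums of roots of unity.

The proof of Theorem \ref{main-3} is independent of these sections. We color the lines in three directions, and let each line contribute $0$ or $-1$ at each triple crossing. Adding $2$ and asking for a non-negative total forbids exactly one combination. In the plane there is room for only one such test per crossing, so in Section \ref{testing-sec} we scatter the tests at random and recover exact information by self-correction, as in the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

Section \ref{puzzle-sec} gives a coloring rule that simulates Wang tiles. The use of last non-zero $p$-adic digits, and of the valuations at two primes as coordinates, is taken from the Sudoku puzzles of \cite{GT22,GT25}; see also Aanderaa and Lewis \cite{AL}. Those Sudoku rules involve many columns at once, whereas we can afford only three lines; we achieve this by recording two digits in place of one. Finally, Section \ref{encoding-sec} converts the tests into one convolution equation, storing colors by means of coprime periods (compare the cyclic encodings of \cite{OAI,DL}). Corollary \ref{classification} is deduced in Section \ref{classification-sec}.

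\section{Notation}

We put $[q]\coloneqq\{0,\dots,q-1\}$, and let $\one_E$ denote the indicator of a set or statement $E$.

A function $\Z^d\times H\to\Z^n$ can be viewed as a function $\Z^d\to\Z^{n|H|}$, and a system on $\Z^d\times H$ then becomes a system on $\Z^d$. This preserves boundedness, sublinearity and periodicity. In proving Theorems \ref{main-1} and \ref{main-2} we may therefore take $G=\Z^d$.

Let $R\coloneqq\Z[\Z^d]$ be the ring of integer Laurent polynomials $h=\sum_vh(v)X^v$. It acts on functions on $\Z^d$ by $X^vb(x)\coloneqq b(x-v)$, so that $hb=h*b$. For a subgroup $\Lambda\leq\Z^d$, let $\fa_\Lambda$ be the ideal generated by the $X^v-1$ with $v\in\Lambda$; it suffices to let $v$ range over generators of $\Lambda$.

An \emph{associated prime} of an $R$-module is a prime ideal that is the annihilator of one of its elements. Since $R$ is Noetherian, every non-zero module has an associated prime, and a finitely generated module has only finitely many. An additive map $\eps$ on an $R$-module is \emph{periodic} if for some $q\geq1$ we have $\eps(X^vb)=\eps(b)$ for all $b$ and all $v\in q\Z^d$.

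\section{A dilation argument, and a structure theorem}\label{structure-sec}

We isolate the two properties of sublinear functions that we need.

\begin{definition}[Tame module]
A finitely generated $R$-module $M$ is \emph{tame} if the following hold.
\begin{itemize}
\item[(T1)] For each $\Lambda\leq\Z^d$, the only element of $\fa_\Lambda M$ fixed by $\Lambda$ is $0$.
\item[(T2)] If $\fp$ is an associated prime of $M$ and $h\in\fp\setminus\{0\}$, then $X^{q(v-w)}-1\in\fp$ for some $q\geq1$ and some distinct $v,w\in\supp h$.
\end{itemize}
\end{definition}

We will use two published results.
\begin{itemize}
\item (Evertse--Schlickewei--Schmidt \cite[Theorem 1.2]{ESS}.) For each $k$ there is a $T$ with the following property. Let $z_1,\dots,z_k$ be non-zero elements of a field of characteristic zero, with no ratio $z_i/z_j$, $i\neq j$, a root of unity. If $\gamma_1,\dots,\gamma_k$ are elements of the field, not all zero, then $\sum_j\gamma_jz_j^n=0$ for fewer than $T$ integers $n$.
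\item (Maynard \cite[Theorem 1.1]{May}.) If $p_n$ is the $n$th prime, then $\liminf_n(p_{n+T}-p_n)<\infty$ for each $T$. By the pigeonhole principle, there are thus distinct $n_1,\dots,n_T\geq0$ such that $N+n_1,\dots,N+n_T$ are all prime for infinitely many $N$.
\end{itemize}

\begin{proposition}[Sublinear functions are tame]\label{tame-prop}
Every finitely generated $R$-module $M$ of sublinear functions $\Z^d\to\Z$ is tame.
\end{proposition}

\begin{proof}
For (T1), let $v_1,\dots,v_k$ be a basis of $\Lambda$, and suppose that $b=\sum_j(X^{v_j}-1)b_j$ is fixed by $\Lambda$, where $b_j\in M$. Average this identity over the points $x+\sum_jt_jv_j$ with $t_j\in[N]$. The left-hand side gives $b(x)$. The $j$th term on the right telescopes in $t_j$, so its average is $o(N)/N$. Letting $N\to\infty$ gives $b(x)=0$.

For (T2), let $\fp$ be the annihilator of $b\in M$, and write $h=\sum_{j=1}^kc_jX^{v_j}$ with distinct $v_j$ and non-zero $c_j$. As $b$ is a non-zero integer-valued function, the fraction field of $R/\fp$ has characteristic zero. Let $z_j$ be the image of $X^{v_j}$ in this field, and suppose for contradiction that no ratio $z_i/z_j$, $i\neq j$, is a root of unity. Choose $T$ and $n_1,\dots,n_T$ as in the two results above. The $T\times k$ matrix $(z_j^{n_i})$ has trivial kernel, so after reordering the $n_i$ we have
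$$D\coloneqq\det\left(X^{n_iv_j}\right)_{1\leq i,j\leq k}\notin\fp.$$

Put $h_t\coloneqq\sum_jc_jX^{tv_j}$. Since $h_{N+n_i}=\sum_jX^{n_iv_j}\cdot c_jX^{Nv_j}$, Cramer's rule gives
$$c_1X^{Nv_1}D=\sum_{i=1}^kD_ih_{N+n_i},$$
with cofactors $D_i\in R$ that do not depend on $N$. Hence, for any fixed $x\in\Z^d$,
\begin{equation}\label{cramer}
c_1(Db)(x)=\sum_{i=1}^k(D_ih_{N+n_i}b)(x+Nv_1).
\end{equation}
Let $N\to\infty$ through values for which all the $N+n_i$ are prime. The right-hand side of \eqref{cramer} is a linear combination of numbers $(h_pb)(y)$ with $p=N+n_i$ and $|y|=O(N)$. Each of them is divisible by $p$, because $h_p\equiv h^p\pmod p$ and $hb=0$. Each is also $o(N)$, by sublinearity. So they all vanish for large $N$, and $(Db)(x)=0$. As $x$ was arbitrary, $D\in\fp$, a contradiction.
\end{proof}

\begin{remark}
For bounded functions neither of the two quoted results is needed. The dilation lemma \cite[Lemma 3.1]{GTvar} then provides $q\geq1$ with $h_{1+qt}\in\fp$ for all $t\geq0$. Cramer's rule places the Vandermonde determinant $\prod_{i<j}(X^{qv_i}-X^{qv_j})$ in $\fp$, and (T2) follows. In this case (T2) is essentially due to Kari and Szabados \cite{KS}.
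\end{remark}

If $\Z^d$ acts on a set $\Omega$, then the free Abelian group $\Z[\Omega]$ on $\Omega$ is an $R$-module.

\begin{theorem}[Structure theorem]\label{structure-thm}
Every tame module $M$ embeds in $\Z[\Omega]$ for some $\Z^d$-set $\Omega$ with finitely many orbits.
\end{theorem}

\begin{proof}
Fix an associated prime $\fp$, and let $\Lambda$ be the subgroup $\{v:X^v-1\in\fp\}$. Choose $\Lambda'\leq\Z^d$ with $\Lambda\cap\Lambda'=\{0\}$ and $\Lambda+\Lambda'$ of finite index, and let $R'\coloneqq\Z[\Lambda']\subset R$. By (T2) we have $\fp\cap R'=\{0\}$.

The module $M/\fa_\Lambda M$ is finitely generated over the domain $R'$, so its quotient by its $R'$-torsion embeds in a free $R'$-module of finite rank. This gives $R'$-linear maps $\pi_1,\dots,\pi_s\colon M\to R'$ whose common kernel is
$$\{b\in M:hb\in\fa_\Lambda M\text{ for some }h\in R'\setminus\{0\}\}.$$
No element $b$ with annihilator $\fp$ lies in this kernel. Indeed, $hb$ is fixed by $\Lambda$, so $hb\in\fa_\Lambda M$ forces $hb=0$ by (T1), and then $h\in\fp\cap R'=\{0\}$.

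Let $\eps_j(b)$ be the constant coefficient of $\pi_j(b)$. Since $\eps_j$ vanishes on $\fa_\Lambda M$, we may define
$$\Phi_j(b)\coloneqq\sum_{v+\Lambda\in\Z^d/\Lambda}\eps_j(X^{-v}b)\cdot(v+\Lambda).$$
As $v$ runs over a coset $v_0+\Lambda'$, the coefficients here are those of the polynomial $\pi_j(X^{-v_0}b)$. Finitely many such cosets cover $\Z^d/\Lambda$, so the sum is finite. Thus $\Phi_j\colon M\to\Z[\Z^d/\Lambda]$ is an $R$-linear map, and $\Phi_j(b)=0$ implies $\pi_j(b)=0$.

Take the direct sum of these maps over all $j$ and all associated primes of $M$. Its kernel contains no element with prime annihilator, and is therefore zero.
\end{proof}

\section{Integer-valued PTC in every rank}\label{integer-sec}

\begin{proposition}[Periodic approximation]\label{approx}
Let $M$ be tame, let $\eps\colon M\to\Z$ be additive, and let $b_1,\dots,b_s\in M$. Then there is a periodic additive map $\eps_\p\colon M\to\Z$ with $\eps_\p(b_i)=\eps(b_i)$ for all $i$.
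\end{proposition}

\begin{proof}
By Theorem \ref{structure-thm} we may assume $M\subset\Z[\Omega]$, where $\Omega$ has finitely many orbits. As $\R$ is divisible, $\eps$ extends to an additive map $\varphi\colon\Z[\Omega]\to\R$. Its reduction modulo $1$ is a character $\chi\colon N\to\R/\Z$ of the finitely generated module $N\coloneqq\Z[\Omega]/M$.

We recall why the periodic characters are dense in the dual group $\widehat N$ (cf.\ \cite{KiS}). Given $y\in N\setminus\{0\}$, choose a maximal ideal $\fm$ containing its annihilator. By Krull's intersection theorem, $y\notin\fm^kN$ for some $k$. The field $R/\fm$ is a finitely generated ring and hence finite, so $N/\fm^kN$ is finite. Its characters are periodic, and one of them does not vanish at $y$. The periodic characters thus form a subgroup of $\widehat N$ that separates points, and such a subgroup is dense by Pontryagin duality.

Let $Y\subset\Omega$ be a finite set supporting all the $b_i$, and let $\delta>0$. Choose a periodic character $\chi_\p$ of $N$ that is within $\delta$ of $\chi$ at every point of $Y$. For sufficiently divisible $q$, the character $\chi_\p$ is $q\Z^d$-invariant, and distinct points of $Y$ lie in distinct $q\Z^d$-orbits (as each group $\Z^d/\Lambda$ is residually finite). We can therefore lift $\chi_\p$, one orbit at a time, to a $q\Z^d$-invariant function $\varphi_\p\colon\Omega\to\R$ with $|\varphi_\p-\varphi|\leq\delta$ on $Y$.

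Extend $\varphi_\p$ additively to $\Z[\Omega]$, and let $\eps_\p$ be its restriction to $M$. This map is periodic, and it is integer-valued because $\chi_\p$ vanishes on $M$. If $\delta$ is small enough, the integers $\eps_\p(b_i)$ and $\eps(b_i)$ differ by less than $1$, and so are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $M$ be the $R$-module generated by the components $a_1,\dots,a_n$ of $a$. It is tame by Proposition \ref{tame-prop}, and it contains the components $g_i$ of $g=f*a$. Let $g$ be $q\Z^d$-periodic. Apply Proposition \ref{approx} to the map $\eps(b)\coloneqq b(0)$ and to the elements $X^{-x}a_j$ ($x\in K$) and $X^{-x}g_i$ ($x\in[q]^d$). For $b\in M$ put
$$b_\p(x)\coloneqq\eps_\p(X^{-x}b).$$
Then $b\mapsto b_\p$ is an $R$-linear map from $M$ to $\ell^\infty(\Z^d,\Z)_\p$. Applying it to each component, we get $f*a_\p=g_\p$, with $a_\p=a$ on $K$ and $g_\p=g$ on $[q]^d$. By $R$-linearity $g_\p$ is $q\Z^d$-periodic, so $g_\p=g$.
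\end{proof}

\section{Solvability in the integers is decidable}\label{decidability-sec}

We now prove Theorem \ref{main-2}. For $h\in R\setminus\{0\}$ with $|\supp h|=k$, put
$$\Delta_h\coloneqq\prod_{v,w\in\supp h:\ v\neq w}\left(X^{k!(v-w)}-1\right),$$
the empty product being $1$.

\begin{lemma}\label{mann-lem}
If $b\in\ell^\infty(\Z^d,\Z)_\p$ and $hb=0$, then $\Delta_hb=0$.
\end{lemma}

\begin{proof}
Mann's theorem \cite[Theorem 1]{Mann} states that if a rational linear combination of $l$ roots of unity vanishes, and no proper non-empty subsum does, then the ratio of any two of these roots has order dividing the product of the primes up to $l$. Now $b$ is a finite linear combination of characters $\chi$ of finite order, each satisfying $\sum_vh(v)\chi(-v)=0$. A minimal vanishing subsum has at least two terms, so $\chi(k!(v-w))=1$ for some distinct $v,w\in\supp h$. Hence $\Delta_h\chi=0$.
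\end{proof}

Let $E\coloneqq R^n$, with standard basis $e_1,\dots,e_n$. Functions $a\colon\Z^d\to\Z^n$ correspond to additive maps $\eps\colon E\to\Z$ through $a_j(x)=\eps(X^{-x}e_j)$. Under this correspondence $\eps(r)=(r\cdot a)(0)$, where $r\cdot a\coloneqq\sum_jr_ja_j$. Let $f_1,\dots,f_m\in E$ be the rows of $f$, and let $g$ be $q\Z^d$-periodic. The system $f*a=g$ says exactly that $\eps$ vanishes on the submodule $N_0\coloneqq\sum_i\fa_{q\Z^d}f_i$ and obeys the finitely many equations
\begin{equation}\label{finite-eq}
\eps(X^{-x}f_i)=g_i(x)\qquad(x\in[q]^d,\ 1\leq i\leq m).
\end{equation}
Let $N$ be the smallest submodule of $E$ that contains $N_0$ and is closed under the following rules.
\begin{itemize}
\item[(C1)] If $\Lambda\leq\Z^d$, $r\in\fa_\Lambda E+N$ and $\fa_\Lambda r\subset N$, then $r\in N$.
\item[(C2)] If $h\in R\setminus\{0\}$ and $hr\in N$, then $\Delta_hr\in N$.
\end{itemize}
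When $\Lambda$ is given by generators, each application of a rule uses only finitely many known elements of $N$. So one can compute an enumeration $y_1,y_2,\dots$ of $N$.

The module $M\coloneqq E/N$ is tame. Property (T1) is a restatement of (C1). If $h\neq0$ lies in an associated prime $\fp$, then $\Delta_h\in\fp$ by (C2), so some factor of $\Delta_h$ lies in $\fp$; this is (T2).

If $a$ is a periodic solution, then the submodule $\{r:r\cdot a=0\}$ contains $N_0$. It is closed under (C1) by Proposition \ref{tame-prop}, and under (C2) by Lemma \ref{mann-lem}. So the corresponding map $\eps$ vanishes on $N$.

The algorithm performs two checks for each $t=1,2,\dots$ in turn. Each check concerns a finite system of linear equations over $\Z$, and can be done using the Smith normal form.
\begin{itemize}
\item[(a)] If $f*a=g$ has a $tq\Z^d$-periodic integer solution, output it and stop.
\item[(b)] If no additive $\eps\colon E\to\Z$ obeys both \eqref{finite-eq} and $\eps(y_1)=\dots=\eps(y_t)=0$, report that there is no bounded solution and stop.
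\end{itemize}
If the algorithm stops at (b), then there is no periodic solution, and hence no bounded one by Theorem \ref{main-1}. It remains to show that it stops.

Suppose that the equations in (b) are solvable for every $t$. Embed $M$ in $\Z[\Omega]$ by Theorem \ref{structure-thm}. Let $Y\subset\Omega$ be a finite set supporting the images of the elements $X^{-x}f_i$ in \eqref{finite-eq}, and put $M_Y\coloneqq M\cap\Z[Y]$. The group $M/M_Y$ embeds in $\Z[\Omega\setminus Y]$, and so is free Abelian. Hence $M_Y$ is a direct summand of the Abelian group $M$.

Lift a basis of $M_Y$ to elements $u_1,\dots,u_l\in E$. Each $X^{-x}f_i$ in \eqref{finite-eq} differs from an integer combination of the $u_j$ by an element of $N$, and for large $t$ all these differences are among $y_1,\dots,y_t$. Take a solution $\eps$ of the equations in (b) for such a $t$. The values $\eps(u_j)$ define an additive map $M_Y\to\Z$ obeying \eqref{finite-eq}, and this map extends to $M$. By Proposition \ref{approx}, some periodic additive map $M\to\Z$ obeys \eqref{finite-eq}. Its pullback to $E$ gives a periodic solution of the system, which (a) eventually finds. This proves Theorem \ref{main-2}.

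\section{Three values in \texorpdfstring{$\Z^2$}{Z2}, I: one test at each point}\label{testing-sec}

We identify $\Z^2$ with
$$\Pi\coloneqq\{x\in\Z^3:x_1+x_2+x_3=0\}.$$
A \emph{line of family $i$} is a set $\{x\in\Pi:x_i=s\}$, where $i\in\{1,2,3\}$ and $s\in\Z$.

\begin{definition}[Puzzles and tests]
A \emph{puzzle} consists of a finite set $\Sigma$ of colors, a \emph{rule} $\cR\subset\Sigma^3$, and non-empty \emph{lists} $\Sigma(s)\subset\Sigma$ that depend periodically on $s\in\Z$. A \emph{coloring} $c$ assigns a color $c_i(s)\in\Sigma(s)$ to each line $\{x_i=s\}$. It \emph{obeys the rule} at $x\in\Pi$ if
$$c(x)\coloneqq(c_1(x_1),c_2(x_2),c_3(x_3))\in\cR.$$
A \emph{test} is a triple $(S_1,S_2,S_3)$ of possibly empty subsets of $\Sigma$ such that $S_1\times S_2\times S_3$ is disjoint from $\cR$. A \emph{schedule} is a map $\tau=(\tau_1,\tau_2,\tau_3)$ from $\Pi$ to the set of tests. A coloring \emph{passes} at $x$ if $c(x)\notin\tau_1(x)\times\tau_2(x)\times\tau_3(x)$, and is \emph{passing} if it passes at every point.
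\end{definition}

A coloring that obeys the rule everywhere is passing for any schedule. We seek a schedule for which a partial converse holds. Fix a puzzle, let $L$ be the number of tests, and put $\eta\coloneqq1/(50L|\Sigma|)$.

\begin{lemma}[A good schedule]\label{schedule}
One can compute an odd prime $q>|\Sigma|$ and a $q\Pi$-periodic schedule $\tau$ with the following properties.
\begin{itemize}
\item[(S1)] Among any $q$ consecutive points of a line, each test occurs at least $q/(2L)$ times.
\item[(S2)] Let $b\in\Pi$, let $D$ be coprime to $q$, and let $B\coloneqq\{b+D(s,t,-s-t):s,t\in[q]\}$. Any assignment of colors to the lines meeting $B$ that passes throughout $B$ obeys the rule at all but at most $\eta q^2$ points of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the values of $\tau$ on $\Pi/q\Pi$ independently and uniformly. By Hoeffding's inequality, (S1) fails with probability at most $3qLe^{-q/(2L^2)}$.

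For (S2), there are at most $q^3$ choices of $(b,D)$ modulo $q$, and at most $|\Sigma|^{4q}$ assignments for each. If an assignment has colors $(\sigma_1,\sigma_2,\sigma_3)\notin\cR$ at a point, then it fails the test $(\{\sigma_1\},\{\sigma_2\},\{\sigma_3\})$, which is placed there with probability $1/L$. The points of $B$ are distinct modulo $q\Pi$, so (S2) fails with probability at most $q^3|\Sigma|^{4q}e^{-\eta q^2/L}$.

Both bounds tend to zero as $q\to\infty$. Both properties can be checked in finite time, so an exhaustive search finds $q$ and $\tau$.
\end{proof}

Fix such $q$ and $\tau$. A \emph{grid} is a set $b+D\Pi$ with $b\in\Pi$ and $D\geq1$ coprime to $q$, and a \emph{window} is a set of $q$ consecutive integers. The next lemma converts information about most lines of two families into information about every line of the third.

\begin{lemma}[Testing one line]\label{one-line}
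Let $c$ be a passing coloring, $b+D\Pi$ a grid, and $S_2,S_3\subset\Sigma$. Suppose that for $i=2,3$, every window contains fewer than $q/(4L)$ integers $s$ with $c_i(b_i+Ds)\notin S_i$. Then $\{c_1(b_1+Ds)\}\times S_2\times S_3$ meets $\cR$ for every $s\in\Z$. The same holds with the families permuted.
\end{lemma}

\begin{proof}
Otherwise $(\{c_1(b_1+Ds)\},S_2,S_3)$ is a test. By (S1) and periodicity, it occurs at $q/(2L)$ or more of any $q$ consecutive grid points on the line $\{x_1=b_1+Ds\}$. At one of these points the other two colors lie in $S_2$ and $S_3$, so $c$ does not pass there.
\end{proof}

\begin{lemma}[Linear consequences of the rule hold exactly]\label{linear}
Let $c$ be a passing coloring, $b+D\Pi$ a grid, and $\Sigma_i\subset\Sigma$ sets containing $c_i(b_i+D\Z)$. Let $H$ be an Abelian group with $|H|\leq|\Sigma|$, and let $\alpha_i\colon\Sigma\to H$ be maps such that
$$\alpha_1(\sigma_1)+\alpha_2(\sigma_2)+\alpha_3(\sigma_3)=0\quad\text{for all }(\sigma_1,\sigma_2,\sigma_3)\in\cR\cap(\Sigma_1\times\Sigma_2\times\Sigma_3).$$
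Then there are $\lambda,\mu_1,\mu_2,\mu_3\in H$ with $\mu_1+\mu_2+\mu_3=0$ such that
$$A_i(s)\coloneqq\alpha_i(c_i(b_i+Ds))=s\lambda+\mu_i\qquad(s\in\Z,\ i=1,2,3).$$
\end{lemma}

\begin{proof}
Let $J,J'$ be any windows. By (S2), the identity
\begin{equation}\label{almost}
A_1(s)+A_2(t)+A_3(-s-t)=0
\end{equation}
fails for at most $\eta q^2$ pairs $(s,t)\in J\times J'$. Fix $h\in\Z$. Comparing \eqref{almost} at $(s+h,t)$ and at $(s,t+h)$, we get
$$A_1(s+h)-A_1(s)=A_2(t+h)-A_2(t)$$
for all but at most $2\eta q^2$ pairs in $J\times J'$. Hence the left-hand side is constant outside at most $2\eta q$ points of $J$, and the right-hand side is constant outside at most $2\eta q$ points of $J'$. Since $6\eta<1$, the two constants agree. Their common value $\lambda(h)$ is therefore independent of $J$ and $J'$. Writing a difference with step $h+h'$ as a sum of two differences, and using $6\eta<1$ again, we get $\lambda(h+h')=\lambda(h)+\lambda(h')$. So $\lambda(h)=h\lambda$ for some $\lambda\in H$.

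Put $B_i(s)\coloneqq A_i(s)-s\lambda$, and let $i\in\{1,2\}$. Summing over $|h|<q$, we see that $B_i(s)\neq B_i(s')$ for at most $4\eta q^2$ pairs $(s,s')\in J^2$. So $B_i$ equals a constant $\mu_i$ outside at most $4\eta q$ points of $J$. Comparing $J$ with $J+1$ shows that $\mu_i$ does not depend on $J$.

Let $\mu_3\coloneqq-\mu_1-\mu_2$, and consider the $q^2$ pairs $(s,t)$ with $s\in J$ and $-s-t\in J'$. They are covered by two products of windows, so \eqref{almost} fails for at most $2\eta q^2$ of them. Each of the conditions $B_1(s)=\mu_1$ and $B_2(t)=\mu_2$ fails for at most $4\eta q^2$ of them. Thus $B_3=\mu_3$ outside at most $10\eta q$ points of $J'$.

It remains to remove the exceptions. Let $y\in\Pi$, and consider the grid $b+Dy+D|H|\Pi$ and the sets
$$S_i\coloneqq\{\sigma\in\Sigma_i:\alpha_i(\sigma)=y_i\lambda+\mu_i\}.$$
Among $q$ consecutive lines of family $i$ in this grid, at most $10\eta|H|q<q/(4L)$ have a color outside $S_i$. By Lemma \ref{one-line}, the set $\{c_1(b_1+Dy_1)\}\times S_2\times S_3$ meets $\cR$. The hypothesis then gives
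$$A_1(y_1)=-(y_2+y_3)\lambda-\mu_2-\mu_3=y_1\lambda+\mu_1.$$
The other two families are treated in the same way.
\end{proof}

\section{Three values in \texorpdfstring{$\Z^2$}{Z2}, II: a puzzle that simulates Wang tiles}\label{puzzle-sec}

Recall that Wang tiles are unit squares with colored edges, to be placed at the points of $\Z^2$ so that touching edges match. Fix a finite non-empty set $\cT$ of them.

\subsection{The puzzle}
For $p\in\{5,7\}$ let $U_p\coloneqq(\Z/p^2\Z)^\times$. For a non-zero rational $y$, let $\nu_p(y)$ be its $p$-adic valuation, and let $\omega_p(y)\in U_p$ be the residue of $p^{-\nu_p(y)}y$. We call a triple $(u_1,u_2,u_3)\in U_p^3$
\begin{itemize}
\item \emph{legal} if $eu_i+u_j+u_k=0$ for some ordering $i,j,k$ of $1,2,3$ and some $e\in\{0,1,p\}$;
\item \emph{flat} if $u_1+u_2+u_3=0$;
\item a \emph{step} if $pu_1+u_2+u_3=0$ and $u_1\not\equiv\pm u_2\pmod p$.
\end{itemize}
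If a triple is legal with $e\in\{0,p\}$, then its sum is congruent modulo $p$ to the unit $u_i$. Therefore
\begin{equation}\label{flat}
\text{a legal triple whose sum is divisible by $p$ is flat.}
\end{equation}

The colors are $\Sigma\coloneqq U_5\times U_7\times\cT$. The list $\Sigma(s)$ consists of the colors whose $U_p$-component is congruent to $s$ modulo $p$, for each $p\in\{5,7\}$ that does not divide $s$. A triple of colors determines a triple in $U_5^3$, a triple in $U_7^3$, and tiles $T_1,T_2,T_3$. It belongs to $\cR$ if all of the following hold.
\begin{itemize}
\item[(R0)] Both triples are legal.
\item[(R1)] If both triples are flat, then $T_1=T_2$.
\item[(R2)] If the $U_5$-triple is a step and the $U_7$-triple is flat, then $T_1$ fits immediately to the right of $T_2$.
\item[(R3)] If the $U_5$-triple is flat and the $U_7$-triple is a step, then $T_1$ fits immediately above $T_2$.
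\end{itemize}
We take $q$ and $\tau$ from Lemma \ref{schedule}. Note that $q>|\Sigma|>49$.

\begin{proposition}[Simulation]\label{simulation}
A passing coloring exists if and only if $\cT$ tiles the plane. In a passing coloring, none of the sequences $c_1,c_2,c_3$ is periodic.
\end{proposition}

\subsection{From a tiling to a coloring}
Let $T\colon\Z^2\to\cT$ be a tiling. Put $\zeta\coloneqq\frac{35}{3}(1,1,-2)$, and define
$$c_i(s)\coloneqq\big(\omega_5(y),\omega_7(y),T(\nu_5(y),\nu_7(y))\big),\qquad y\coloneqq s+\zeta_i\neq0.$$
This respects the lists. We check that it obeys the rule everywhere, and so is passing.

At any point of $\Pi$, the three numbers $y_1,y_2,y_3$ sum to zero. Their least $p$-adic valuation is attained at least twice, say at $y_j$ and $y_k$. Writing $u_l\coloneqq\omega_p(y_l)$ and $n\coloneqq\nu_p(y_i)-\nu_p(y_j)\geq0$, we have
$$p^nu_i+u_j+u_k=0.$$
So the triple is legal. If it is flat, then $(p^n-1)u_i=0$, so $n=0$ and the three valuations are equal. If it is a step, then none of $u_1+u_2+u_3$, $u_1+u_2$, $u_1+u_3$ is divisible by $p$. This forces $n\geq1$ and $i=1$, and then $p^nu_1=pu_1$ gives $\nu_p(y_1)=\nu_p(y_2)+1$. Conditions (R1)--(R3) follow.

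\subsection{The arithmetic structure of a passing coloring}
Now let $c$ be any passing coloring. Fix $p\in\{5,7\}$, and let $u_i(s)$ denote the $U_p$-component of $c_i(s)$.

\begin{lemma}[Rigidity]\label{rigidity}
For $k\geq0$ there are points $\xi^{(k)}\in\Pi$, with $\xi^{(k+1)}\in\xi^{(k)}+p^{k+1}\Pi$, and units $\theta_k\in U_p$, with $\theta_k\equiv1\pmod p$, such that for all $i$ and all $s$ not divisible by $p$,
\begin{align}
u_i(\xi^{(k)}_i+p^ks)&\equiv s\pmod p,\label{first-digit}\\
u_i(\xi^{(k+1)}_i+p^ks)&\equiv\theta_ks\pmod{p^2}.\label{second-digit}
\end{align}
\end{lemma}

\begin{proof}
The lists give \eqref{first-digit} for $k=0$, with $\xi^{(0)}=0$. We assume \eqref{first-digit} for some $k$, and deduce first \eqref{second-digit} for $k$ and then \eqref{first-digit} for $k+1$.

Put $A_i(s)\coloneqq u_i(\xi^{(k)}_i+p^ks)$. Let $y\in\Pi$ have no coordinate divisible by $p$. Apply Lemma \ref{linear} on the grid $\xi^{(k)}+p^ky+p^{k+1}\Pi$, with $H=\Z/p^2\Z$, with $\alpha_i$ the $U_p$-component, and with $\Sigma_i$ the set of colors in which this component is congruent to $y_i$ modulo $p$. The hypothesis holds by \eqref{flat}. We get $A_i(y_i+pt)=t\lambda'+\mu'_i$ with $\sum_i\mu'_i=0$, and $p\mid\lambda'$ by \eqref{first-digit}. As $y$ was arbitrary, $A_i(s)$ depends only on $s$ modulo $p^2$ when $p\nmid s$. We can thus write $A_i(s)=s+pB_i(s)$ with $B_i\colon U_p\to\Z/p\Z$, and
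$$B_1(s_1)+B_2(s_2)+B_3(s_3)=0\quad\text{whenever }s_1,s_2,s_3\in U_p\text{ sum to zero}.$$

It follows that, for $i\neq j$ and $h\in\Z/p^2\Z$,
$$B_i(s+h)-B_i(s)=B_j(t+h)-B_j(t)$$
whenever $s$, $s+h$, $t$, $t+h$ and $s+t+h$ are units. Any two values of $s$ together exclude at most four residues of $t$ modulo $p$, and $p\geq5$. So $B_i(s+h)-B_i(s)$, where defined, is a quantity $\lambda(h)$ independent of $s$ and $i$. Choosing $s$ so that $s$, $s+h$, $s+h+h'$ are units shows that $\lambda(h)$ is additive in $h$. Hence $B_i(s)=\lambda s+\mu_i$ for some $\lambda,\mu_i\in\Z/p\Z$ with $\sum_i\mu_i=0$.

Lift $(\mu_1,\mu_2,\mu_3)$ to a point $\mu\in\Pi$, and set $\xi^{(k+1)}\coloneqq\xi^{(k)}-p^{k+1}\mu$ and $\theta_k\coloneqq1+p\lambda$. For $p\nmid s$ we then have
$$u_i(\xi^{(k+1)}_i+p^ks)=A_i(s-p\mu_i)=s-p\mu_i+p(\lambda s+\mu_i)=\theta_ks,$$
which is \eqref{second-digit}.

We prove \eqref{first-digit} for $k+1$ when $i=1$; the other cases are the same, since legality is symmetric. Let $p\nmid s$, put $u\coloneqq u_1(\xi_1^{(k+1)}+p^{k+1}s)$, and choose $t\not\equiv0,\pm u\pmod p$. On the grid
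$$\xi^{(k+1)}+p^k(ps,t,-ps-t)+p^{k+2}\Pi,$$
the $U_p$-components in families $2$ and $3$ are constant, by \eqref{second-digit}. Lemma \ref{one-line} then shows that $(u,\theta_kt,-\theta_k(ps+t))$ is legal. Modulo $p$ this triple is $(u,t,-t)$, and none of $u$, $u+t$, $u-t$ is divisible by $p$. The only way for it to be legal is that $eu=\theta_kps$ with $e\in\{0,p\}$. Hence $e=p$ and $u\equiv s\pmod p$.
\end{proof}

This already excludes periodicity. Given $N=p^kN'$ with $p\nmid N'$, choose $s$ such that neither $s$ nor $s+N'$ is divisible by $p$. By \eqref{first-digit}, $c_i$ takes different values at $\xi^{(k)}_i+p^ks$ and at $\xi^{(k)}_i+p^ks+N$.

\subsection{From a passing coloring to a tiling}
Fix $n\geq1$. By the Chinese remainder theorem, there is a $\xi\in\Pi$ which, for each $p\in\{5,7\}$, is congruent modulo $p^{n+2}\Pi$ to the point $\xi^{(n+1)}$ of Lemma \ref{rigidity}. Writing $\theta_{p,k}$ for the units of that lemma, we obtain from \eqref{second-digit} that
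\begin{equation}\label{digits}
\text{the $U_p$-component of $c_i(\xi_i+y)$ is }\theta_{p,\nu_p(y)}\,\omega_p(y)
\end{equation}
for every non-zero integer $y$ with $\nu_p(y)\leq n$.

Let $0\leq k,l\leq n$ and $D\coloneqq5^k7^l$. On the grid $\xi+D(1,-3,2)+35D\Pi$, the $U_p$-components of the three families have constant residues modulo $p$, and these residues sum to zero. By \eqref{flat} and (R1), every triple in $\cR$ with these residues (for both primes) has $T_1=T_2$. Identify $\cT$ with $H=\Z/|\cT|\Z$, and apply Lemma \ref{linear} with $\alpha_1$ the tile, $\alpha_2$ its negative, and $\alpha_3=0$. Necessarily $\lambda=\mu_3=0$. So a single tile, which we call $T(k,l)$, is carried by all the colors
$$c_1(\xi_1+D(1+35s)),\quad c_2(\xi_2+D(-3+35s))\qquad(s\in\Z).$$

Suppose that $k<n$. Let $x\coloneqq\xi+D(5,-3,-2)$, and consider the grid $x+35^2D\Pi$. By \eqref{digits}, the $U_5$- and $U_7$-components in families $2$ and $3$ are constant on this grid. The tile in family $2$ is always $T(k,l)$, and the tile of $c_1(x_1)$ is $T(k+1,l)$. Lemma \ref{one-line} therefore gives a triple in $\cR$ with $T_1=T(k+1,l)$ and $T_2=T(k,l)$, whose $U_5$- and $U_7$-triples are
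$$7^l(\theta_{5,k+1},-3\theta_{5,k},-2\theta_{5,k})\qquad\text{and}\qquad5^k\theta_{7,l}(5,-3,-2).$$
The first is a step and the second is flat. By (R2), $T(k+1,l)$ fits to the right of $T(k,l)$.

If $l<n$, the same argument with $(7,-3,-4)$ in place of $(5,-3,-2)$, and (R3) in place of (R2), shows that $T(k,l+1)$ fits above $T(k,l)$. Thus $\cT$ tiles arbitrarily large squares, and by compactness it tiles the plane. This completes the proof of Proposition \ref{simulation}.

\section{Three values in \texorpdfstring{$\Z^2$}{Z2}, III: encoding the tests in an equation}\label{encoding-sec}

We keep the puzzle, the prime $q$ and the schedule $\tau$ of the previous section, and prove Theorem \ref{main-3}.

\subsection{The equation}
Choose distinct odd primes $m_\sigma\neq q$, one for each color $\sigma$. Put $Q\coloneqq q\prod_\sigma m_\sigma$, choose a prime $r>40Q$, and put $m\coloneqq2r\prod_\sigma m_\sigma$. As $m$ is coprime to $q$, there are unique $q\Pi$-periodic maps $S_i$ from $\Pi$ to the subsets of $\Sigma$ such that $S_i(my)=\tau_i(y)$ for all $y\in\Pi$.

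The three families of lines have directions
$$w_1\coloneqq(0,1,-1),\qquad w_2\coloneqq(-1,0,1),\qquad w_3\coloneqq(1,-1,0).$$
On a line $\ell$ of family $i$, let $\ell(t)$ be the point with $x_{i+1}=t$ (indices modulo $3$), so that $\ell(t+1)=\ell(t)+w_i$. We call the lines $\{x_i=ms\}$, $s\in\Z$, \emph{active}. A point of $\Pi$ lies on no active line, on exactly one (a \emph{private} point), or on three (a \emph{crossing}). The crossings form the lattice $m\Pi$, and a point $\ell(t)$ of an active line is a crossing exactly when $m\mid t$.

For an active line $\ell=\{x_i=ms\}$ and a color $\sigma$, define
\begin{equation}\label{word}
\varphi_{\ell,\sigma}(t)\coloneqq(-1)^t\left(\one_{m_\sigma\nmid t}-\one_{\sigma\in S_i(\ell(t))}\right)\in\{-1,0,1\}.
\end{equation}
At a crossing this equals $-\one_{\sigma\in S_i(\ell(t))}$. Define a periodic function $a_0\colon\Pi\to\Z$ to be $0$ off the active lines, $2$ at the crossings, and
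$$a_0(\ell(t))\coloneqq-\min_{\sigma\in\Sigma(s)}\varphi_{\ell,\sigma}(t)$$
at the private points of $\ell=\{x_i=ms\}$.

Let $h\in\Z[Z]$ be the monic least common multiple of $Z^q+1$ and the polynomials $Z^{m_\sigma}+1$. It divides $Z^Q+1$. We let $Z$ act on real sequences by $Z\psi(t)\coloneqq\psi(t-1)$. The kernel $V$ of $h$ is the sum of the kernels of $Z^q+1$ and the $Z^{m_\sigma}+1$. It thus consists of the sequences
\begin{equation}\label{V}
\psi(t)=(-1)^t\Big(\alpha(t)+\sum_{\sigma\in\Sigma}\beta_\sigma(t)\Big)
\end{equation}
with $\alpha$ of period $q$ and $\beta_\sigma$ of period $m_\sigma$. In particular, $\varphi_{\ell,\sigma}\in V$. We set
$$f\coloneqq h(X^{w_1})h(X^{w_2})h(X^{w_3}),\qquad g\coloneqq f*a_0.$$
These data are computable from $\cT$.

Given a coloring $c$, let $\varphi_i^c$ be the function that equals $\varphi_{\ell,c_i(s)}(t)$ at the point $\ell(t)$ of each active line $\ell=\{x_i=ms\}$, and vanishes elsewhere. Put
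$$a^c\coloneqq a_0+\varphi^c_1+\varphi^c_2+\varphi^c_3.$$
Since $h(X^{w_i})\varphi_i^c=0$, we have $f*a^c=g$. Away from the crossings $a^c$ takes values in $\{0,1,2\}$, and at a crossing
$$a^c(my)=2-\sum_{i=1}^3\one_{c_i(y_i)\in\tau_i(y)}.$$
So $a^c\geq0$ if and only if $c$ is passing, and in that case $a^c$ is $\{0,1,2\}$-valued.

\subsection{Decoding a solution}

\begin{proposition}[There are no other solutions]\label{decode}
Every solution $a\colon\Pi\to\Z_{\geq0}$ of $f*a=g$ equals $a^c$ for some coloring $c$.
\end{proposition}

\begin{proof}
Put $u\coloneqq a-a_0$, so that $u$ is annihilated by every multiple of $f$.

We first construct shifts that avoid the active lines. Let $Y\subset\Pi$ with $|Y|\leq2Q$. We claim that there are odd positive integers $k_1,k_2,k_3$ such that, with $z_J\coloneqq\sum_{i\in J}k_iQw_i$ for $J\subset\{1,2,3\}$,
\begin{equation}\label{generic}
r\nmid(y+z_J)_j\quad\text{for all $y\in Y$, all $j$, and all }J\not\subset\{j\}.
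\end{equation}
Indeed, each of these $18|Y|<r$ coordinates is a non-constant affine function of $(k_1,k_2,k_3)$ modulo $r$. So some residue triple makes them all non-zero, and it has odd positive representatives. By \eqref{generic}, when $J\neq\emptyset$ the point $y+z_J$ can lie on an active line only if $J=\{j\}$ for some $j$, and the line is that of family $j$ through $y$. Also, as $h$ divides $Z^{k_iQ}+1$, we have
\begin{equation}\label{cube}
\sum_{J\subset\{1,2,3\}}u(y+z_J)=0.
\end{equation}

\emph{Step 1: points on no active line.} Let $y$ be such a point, and take $Y=\{y\}$. None of the eight points in \eqref{cube} lies on an active line, so $u=a\geq0$ at all of them. Hence $u(y)=0$.

\emph{Step 2: private points.} Let $\ell$ be an active line, say of family $1$. Let $P=\sum_te_tZ^{-t}$ be a multiple of $h$ in $\Z[Z^{\pm1}]$ with at most $2Q$ terms, all of them with $m\nmid t$. We claim that
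\begin{equation}\label{line-rel}
\sum_te_tu(\ell(t))=0.
\end{equation}
Take $Y=\{\ell(t):e_t\neq0\}$. The polynomial $P(X^{w_1})(1+X^{-k_2Qw_2})(1+X^{-k_3Qw_3})$ is a multiple of $f$, so
$$\sum_te_t\sum_{J\subset\{2,3\}}u(\ell(t)+z_J)=0.$$
The terms with $J\neq\emptyset$ vanish by Step 1, which proves \eqref{line-rel}.

Taking $P=Z^{-t}-(-1)^kZ^{-t-kQ}$, we get $u(\ell(t+kQ))=(-1)^ku(\ell(t))$ whenever both points are private. Every residue class modulo $2Q$ contains integers not divisible by $r$, and hence not by $m$. So there is a unique $\psi_\ell\colon\Z\to\Z$ with
$$\psi_\ell(t+Q)=-\psi_\ell(t)\ \text{ for all }t,\qquad\psi_\ell(t)=u(\ell(t))\ \text{ for }m\nmid t.$$
For any $t_0$, the polynomial $Z^{-t_0}h$ has at most $Q+1$ terms. Since $h$ divides $Z^{2Q}-1$, it remains a multiple of $h$ if each exponent is changed by a multiple of $2Q$. In this way we can arrange that no exponent is divisible by $m$, and then \eqref{line-rel} gives $(h\psi_\ell)(t_0)=0$. Thus $\psi_\ell\in V$.

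\emph{Step 3: crossings.} Let $y=\ell_1(t_1)=\ell_2(t_2)=\ell_3(t_3)$ be a crossing, with $\ell_j$ of family $j$, and take $Y=\{y\}$. In \eqref{cube}, the terms with $|J|\geq2$ vanish by Step 1, while $y+z_{\{j\}}=\ell_j(t_j+k_jQ)$ is private. As $k_j$ is odd, we obtain
$$u(y)=\psi_{\ell_1}(t_1)+\psi_{\ell_2}(t_2)+\psi_{\ell_3}(t_3).$$

\emph{Step 4: the color of a line.} Fix an active line $\ell=\{x_i=ms\}$, and abbreviate $\psi\coloneqq\psi_\ell$, $\varphi_\sigma\coloneqq\varphi_{\ell,\sigma}$ and $S(t)\coloneqq S_i(\ell(t))$. At private points, the inequality $a\geq0$ reads $\psi(t)\geq\min_{\sigma\in\Sigma(s)}\varphi_\sigma(t)$. Both sides have period $2Q$, so this holds for all $t$. Replacing $t$ by $t+Q$ changes the signs of $\psi$ and of every $\varphi_\sigma$. Therefore
\begin{equation}\label{sandwich}
\min_{\sigma\in\Sigma(s)}\varphi_\sigma(t)\leq\psi(t)\leq\max_{\sigma\in\Sigma(s)}\varphi_\sigma(t)\qquad(t\in\Z).
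\end{equation}

Write $\psi$ as in \eqref{V}. Moving constants into $\alpha$, we may assume $\beta_\sigma(0)=0$ for all $\sigma$. Given $t$, choose $t'\equiv t\pmod q$ with $t'\equiv1\pmod{m_\sigma}$ for $\sigma\in S(t)$, and $m_\sigma\mid t'$ for all other $\sigma$. Every $\varphi_\sigma$ vanishes at $t'$, so $\psi(t')=0$ by \eqref{sandwich}. This says that
\begin{equation}\label{alpha}
\alpha(t)=-\sum_{\sigma\in S(t)}\beta_\sigma(1).
\end{equation}
Any triple of sets with an empty entry is a test, so by (S1) every subset of $\Sigma$ occurs as $S(t)$ for some $t\in m\Z$. For such $t$ we have $\psi(t)=\alpha(t)$ and $\varphi_\sigma(t)=-\one_{\sigma\in S(t)}$.

Taking $S(t)=\{\sigma\}$ in \eqref{sandwich} and \eqref{alpha}, and recalling that $\psi$ is integer-valued, we find that $\beta_\sigma(1)\in\{0,1\}$, with $\beta_\sigma(1)=0$ unless $\sigma\in\Sigma(s)$. Taking $S(t)=\Sigma$ gives $\sum_\sigma\beta_\sigma(1)=1$. Hence $\beta_\sigma(1)=1$ for exactly one color, which we call $c_i(s)$, and it lies in $\Sigma(s)$.

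Finally, the derivation of \eqref{alpha} with $S(t)=\{\sigma\}$ works with any non-zero residue modulo $m_\sigma$ in place of $1$. So $\beta_\sigma(t)=\beta_\sigma(1)\one_{m_\sigma\nmid t}$ for all $t$. Together with \eqref{alpha}, this gives $\psi=\varphi_{c_i(s)}$. Steps 1--3 now show that $a=a^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
By Proposition \ref{decode}, the non-negative integer solutions are exactly the functions $a^c$ with $c$ passing. They take values in $\{0,1,2\}$, and by Proposition \ref{simulation} one exists if and only if $\cT$ tiles the plane.

Suppose that such an $a^c$ is invariant under translation by $v\neq0$. Choose a positive multiple $N$ of $q$ such that $a_0$ is $N\Pi$-periodic. Translation by $mNv$ preserves $a^c-a_0$, the private points, and the formula \eqref{word}. Now $\varphi_{\ell,\sigma}$ is determined by its values at private points, as it has period $2Q$. It determines $\sigma$ in turn, as every singleton occurs as a value of $S_i$ at a crossing on $\ell$. Hence $c_i(s+Nv_i)=c_i(s)$ for all $i$ and $s$. Since some $v_i$ is non-zero, this contradicts Proposition \ref{simulation}.
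\end{proof}

\section{The classification}\label{classification-sec}

We now prove Corollary \ref{classification}. Substituting $\pm a+k$ for $a$ turns an equation \eqref{main-eq} into another one, so we are free to translate and reflect $I$.

Suppose first that (iii) holds. If $I=\Z$, then (i) and (ii) follow from Theorems \ref{main-1} and \ref{main-2}. If $G\cong\Z^2$ and $|I|=2$, they are \cite[Theorem 1.9, Corollary 1.10]{GTvar}. If $G$ is finite, then (i) is trivial and (ii) is an instance of integer linear programming.

For $G=\Z\times H$ we use an effective variant of \cite[Proposition 1.7]{GTvar}. Let $a$ be an $I$-solution, and let $g$ have period $q_0$ in the first variable. Taking Fourier coefficients in $H$ gives an equation $f_\chi*a_\chi=g_\chi$ on $\Z$ for each character $\chi$ of $H$. If $f_\chi\neq0$, then $a_\chi$ takes finitely many values and obeys the non-trivial recurrence $(X^{q_0}-1)f_\chi a_\chi=0$, so it is periodic. Its frequencies correspond to roots of unity that are zeros of $(X^{q_0}-1)f_\chi$, and the orders of these roots are computably bounded.

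We can thus compute a multiple $q$ of $q_0$, independent of $a$, which is a period of every such $a_\chi$. If $f_\chi=0$, then $g_\chi=0$ and $a_\chi$ is unconstrained. So the periodic extension of the restriction of $a$ to $[q]\times H$ is again an $I$-solution. This proves (i), and reduces (ii) to integer linear programming.

Now suppose that (iii) fails. As $I\neq\Z$, we may assume $\min I=0$. Let $f,g$ be obtained from a set $\cT$ of Wang tiles by Theorem \ref{main-3}. If $G\cong\Z^2$, then $\{0,1,2\}\subset I\subset\Z_{\geq0}$. So $f*a=g$ has an $I$-solution if and only if $\cT$ tiles the plane, and it never has a periodic one.

Otherwise $G\cong\Z^2\times G'$, where $G'$ contains some $y\neq0$. Let $K$ be the subgroup generated by $y$ if $y$ has finite order, and let $K\coloneqq\{0,y\}$ if not. Put
$$\tilde f(x,z)\coloneqq f(x)\one_K(z),\qquad\tilde g(x,z)\coloneqq g(x).$$
If $\tilde a$ is an $I$-solution of $\tilde f*\tilde a=\tilde g$, then $a(x)\coloneqq\sum_{z\in K}\tilde a(x,-z)$ is a non-negative solution of $f*a=g$, and $a$ is periodic if $\tilde a$ is.

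Conversely, let $a$ be a $\{0,1,2\}$-solution of $f*a=g$. Choose a base point $z_0$ in each coset of the subgroup generated by $y$, and define $\kappa\colon G'\to[|K|]$ by $\kappa(z_0+jy)\coloneqq j\bmod|K|$. This map is a bijection on every set $z-K$. Since $a\leq2\leq|K|$, the indicator function $\tilde a(x,z)\coloneqq\one_{\kappa(z)<a(x)}$ solves $\tilde f*\tilde a=\tilde g$.

In both cases we have computed from $\cT$ an equation on $G$ that has no periodic $I$-solution, and has an $I$-solution exactly when $\cT$ tiles the plane. Any $\cT$ that tiles the plane refutes (i), and Berger's theorem \cite{Berger} refutes (ii). \qed

\end{document}
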